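# Uniqueness in Bistatic SAR Imaging: Transmitter and Receiver on Different Tracks at Different Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bistatic synthetic aperture radar with omnidirectional antennas that fly at constant heights and speeds along two tracks, each a closed analytic curve or an unbounded algebraic curve. We assume that the antennas do not leave to infinity in exactly opposite directions. For all but countably many ratios of the speeds, we prove that an arbitrarily short part of the flight determines every compactly supported reflectivity, unless the two tracks are the same straight line. In that case the kernel of the forward operator consists of the odd distributions. The scene may have any size and position, so mirror points are present and the Bolker condition fails. For parallel lines flown in the same direction, every ratio other than 1 is allowed. We also prove a version for trajectories with no regularity.

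## 1. Introduction

In synthetic aperture radar (SAR), a moving antenna illuminates the ground, and the echoes are used to recover the ground reflectivity $V$ [9]. In the linearized model the data $\mathcal FV$ are weighted integrals of $V$ over curves. The curves are circles when one antenna both transmits and receives (monostatic SAR), and ellipses when the transmitter and receiver are separate (bistatic SAR).

This article is about whether $\mathcal FV$ determines $V$. In the monostatic case the answer is the theorem of Agranovsky and Quinto [1]: circular means centered on a plane set determine compactly supported functions, unless the set lies in a Coxeter system of lines together with finitely many points. So any curved piece of track gives uniqueness, while a straight track has the familiar left-right ambiguity. The proof begins with an observation of Lin and Pinkus, that the moments of the data are polynomials in the antenna position. This fails for ellipses.

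The bistatic problem has mostly been studied at the level of singularities, following the monostatic work [11, 17]. Antennas on one line were treated in [14] for a fixed offset and in [2] for a fixed midpoint. Ambartsoumian, Felea, Krishnan, Nolan and Quinto [3] treated different speeds along one line. They hoped that unequal speeds would remove some artifacts, and found that the artifacts are in general as strong as the image. They left open the cases of parallel, skew and intersecting lines, where they expected the left-right ambiguity to disappear in general.

We confirm this expectation in the form of exact uniqueness, for lines and for curved tracks, when the speed ratio is generic and the limiting headings are not opposite. The result is a bistatic counterpart of the Agranovsky–Quinto theorem.

The earlier uniqueness results for ellipses that we know of use symmetric acquisition geometries, together with a support or parity restriction [4, 16, 19]. The general theorems for analytic Radon transforms [7, 12, 15] need the Bolker condition. That condition fails on large scenes for every SAR trajectory. Indeed, the rate of change of the travel time is a continuous function on each ellipse, so it takes every non-extreme value at least twice. Singularities at such mirror points can cancel [8, 18]. One can also add data, using a second antenna [13] or independent motion of the transmitter and receiver [6]. Here there is one transmitter, one receiver and one pass.

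The article is organized as follows. Section 2 states the results, and Section 3 collects three tools. In Section 4 we show that, when the antennas leave in non-parallel directions, the lowest nonzero moments of an invisible $V$ satisfy a square linear system, which is generically invertible. In Section 5 we treat parallel directions. There the system degenerates, and we use instead a divisibility property of a family of hypergeometric polynomials. In Section 6 we treat closed tracks and complete the proof of the main theorem. Appendix A gives an exceptional speed ratio that does not come from a symmetry.

One consequence for the design of a flight is worth noting. Two antennas that fly the same way at different speeds, along parallel lines, have no exact left-right ambiguity, however small the lateral separation of their tracks.

## 2. Statements of the main results

### 2.1. The linearized scattering model

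We identify the ground with $\mathbb R^2=\mathbb R^2\times\{0\}$, and let $V\in\mathcal E'(\mathbb R^2)$. For antenna positions $T,R\in\mathbb R^3$ above the ground, we write $T',R'$ for their projections to the ground, and set
$$A=|x-T|,\qquad B=|x-R|,\qquad \rho=A+B .$$
Given trajectories $T=\gamma_T(s)$ and $R=\gamma_R(s)$, for $s$ in an open interval $I$, the data are
$$\mathcal FV(s,t)=\int e^{-i\omega(t-\rho)}\,\frac{\omega^2p(\omega)}{16\pi^2AB}\,V(x)\,dx\,d\omega,\qquad s\in I,\ t\in\mathbb R. \tag{2.1}$$
This is the model of [3], without the cutoffs introduced there for the microlocal analysis. The pulse spectrum $p$ is continuous, of polynomial growth and not identically zero. It may be band-limited.

The function $\omega\mapsto\langle V,e^{i\omega\rho}/(AB)\rangle$ is entire, and polynomials are dense in $C^\infty$. Hence $\mathcal FV(s,\cdot)=0$ exactly when $(\gamma_T(s),\gamma_R(s))$ belongs to
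$$Z(V)=\Big\{(T,R):\Big\langle V,\frac{f(\rho)}{AB}\Big\rangle=0\ \text{ for all } f\in C^\infty(\mathbb R)\Big\}.$$
Here $f$ only needs to be smooth near $\rho(\operatorname{supp}V)$. The set $Z(V)$ is symmetric in $T$ and $R$, and is closed among pairs above the ground.

We call $V$ *odd about a line* $L$ if it changes sign under reflection in $L$. In that case $Z(V)$ contains every pair with $T',R'\in L$.

### 2.2. Level flights at constant speeds

**Definition 2.1.** A *track* is a real analytic unit speed curve $\Gamma:\mathbb R\to\mathbb R^2$ of one of two types:

- *closed*, if $\Gamma$ is periodic;
- *unbounded*, if $\Gamma$ lies in a real algebraic curve and $|\Gamma(\sigma)|\to\infty$ as $\sigma\to+\infty$.

Every component of a nonsingular real algebraic curve is a track, and so is every regular polynomial curve. An unbounded track eventually follows one branch at infinity. By Puiseux's theorem, for large $\sigma$,
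$$\Gamma(\sigma)=w^{-N}b(w),\qquad w=w(\sigma)\downarrow0, \tag{2.2}$$
with $b$ analytic at $0$ and $b(0)\ne0$. The unit tangent therefore converges, and $\Gamma(\sigma)/\sigma$ converges to the same unit vector. We call this vector the *heading* of $\Gamma$.

Let $h_T,h_R>0$ be the heights and $\lambda>0$ the speed ratio, and put
$$\gamma_T(s)=(\Gamma_T(\lambda s),h_T),\qquad \gamma_R(s)=(\Gamma_R(s),h_R). \tag{2.3}$$
The heights, the starting points on the tracks and the interval $I$ are arbitrary.

For each angle $\varphi\in[0,\pi)$ we define in Sections 4 and 5 a countable set $E(\varphi)\subset(0,\infty)$. Its elements are algebraic over $\mathbb Q(\cos\varphi)$.

**Theorem 2.2.** *Let $\mathcal F$ be given by (2.1) and (2.3), acting on $\mathcal E'(\mathbb R^2)$.*

1. *Suppose both tracks are unbounded, their headings make an angle $\varphi<\pi$, and $\lambda\notin E(\varphi)$. Then $\mathcal F$ is injective unless both tracks are the same straight line $L$. In that case its kernel consists of the distributions that are odd about $L$.*
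2. *If exactly one track is closed, then $\mathcal F$ is injective for every $\lambda$.*
3. *If both tracks are closed, with lengths $L_T$ and $L_R$, and $\lambda L_R/L_T$ is irrational, then $\mathcal F$ is injective.*

### 2.3. Straight lines

For lines we can say more. Part 3 below includes the geometry of [3] for every velocity ratio $\alpha\ne0,\pm1$.

**Theorem 2.3.** *Let both tracks in (2.3) be straight lines, with headings at angle $\varphi$.*

1. *If $0<\varphi<\pi$ and $\lambda\notin E(\varphi)$, then $\mathcal F$ is injective.*
2. *If $\varphi=0$, the lines are distinct and $\lambda\ne1$, then $\mathcal F$ is injective.*
3. *If the lines coincide and $\lambda\ne1$, then the kernel of $\mathcal F$ consists of the distributions that are odd about the line. This holds for equal and for opposite headings.*

### 2.4. Trajectories with no regularity

The results on unbounded tracks rest on a statement about an arbitrary sequence of pulses. Let $u,v$ be horizontal unit vectors at angle $\varphi$, and let $T_n,R_n$ be points above the ground with
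$$r_n\to\infty,\qquad T_n/r_n\to\lambda u,\qquad R_n/r_n\to v. \tag{2.4}$$
Any deviation of size $o(r_n)$ from straight level flight is allowed.

**Theorem 2.4.** *Assume (2.4), with $\varphi<\pi$ and $\lambda\notin E(\varphi)$. Let $V\ne0$ and $(T_n,R_n)\in Z(V)$ for all $n$. Then $\varphi=0$, and there is a line $L$ such that $V$ is odd about $L$ and $T_n',R_n'\in L$ for all large $n$.*

**Remark 2.5.** Some ratios must be excluded. If $\gamma_T(s)$ and $\gamma_R(s)$ are mirror images in a fixed vertical plane, then $\lambda=1$, and every $V$ that is odd about that plane is invisible. This occurs for every $\varphi$, and also for closed tracks. Appendix A shows that $E(\varphi)$ can contain other values.

**Remark 2.6.** We do not settle opposite headings on distinct tracks, or a stationary antenna. Nor do we decide which of the excluded ratios give a kernel at positive heights. The theorems concern uniqueness and make no claim of stability.

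## 3. Preliminaries: Moments, averages and the Bolker condition

A nonzero $V\in\mathcal E'(\mathbb R^2)$ does not annihilate all polynomials. Let $d$ be the least degree of a polynomial that it does not annihilate. The *leading polynomial* of $V$ is the nonzero homogeneous polynomial
$$P(\xi)=\frac1{d!}\langle V,(x\cdot\xi)^d\rangle .$$
The use of the lowest nonzero moments goes back to the monostatic argument; see [1, 5].

**Lemma 3.1.** *If $\phi_n\to\phi$ in $C^\infty$ near $0$ and $r_n\to\infty$, then*
$$r_n^d\,\langle V,\phi_n(\cdot/r_n)\rangle\to P(\partial)\phi(0).$$

*Proof.* Expand $\phi_n$ to order $d$ at $0$. The terms of degree less than $d$ are annihilated by $V$. The remainder, evaluated at $x/r_n$, is $O(r_n^{-d-1})$ with each of its $x$-derivatives on compact sets. ∎

Apply the lemma to the functions $f(\rho)/(AB)$ of the pairs $(T_n/r_n,R_n/r_n)$. If (2.4) holds and $(T_n,R_n)\in Z(V)$, we get
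$$P(\partial)\frac{f(\rho)}{AB}\Big|_{x=0}=0\quad\text{for }(T,R)=(\lambda u,v)\text{ and all }f\in C^\infty(\mathbb R). \tag{3.1}$$

The next identity writes a bistatic test function as an average of radial functions centered on the segment from $T$ to $R$. This is the principle behind the dip moveout operator of seismic and radar processing [10].

**Lemma 3.2.** *Let $z>1/2$ and $c_\theta=(1-\theta)T+\theta R$. For $x$ off the segment $[T,R]$,*
$$\Phi_z(x;T,R):=\int_0^1\frac{(\theta(1-\theta))^{z-3/2}}{|x-c_\theta|^{2z}}\,d\theta=C_z\,\frac{\rho\,(\rho^2-|T-R|^2)^{1/2-z}}{AB},$$
*where $C_z=\int_{\mathbb R}(1+y^2)^{-z}dy$. In particular, $\langle V,\Phi_z(\cdot;T,R)\rangle=0$ on $Z(V)$.*

*Proof.* We have $|x-c_\theta|^2=(1-\theta)A^2+\theta B^2-\theta(1-\theta)|T-R|^2$. The substitution $\theta=w^2/(1+w^2)$ gives
$$\Phi_z=2\int_0^\infty g(Bw-A/w)\,(1+w^{-2})\,dw,\qquad g(y)=(\rho^2-|T-R|^2+y^2)^{-z}.$$
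Since $g$ is even, the substitution $w\mapsto A/(Bw)$ shows that $B\int g\,dw=A\int g\,w^{-2}dw$. These two quantities add up to $\int_{\mathbb R}g(y)\,dy$. Hence $\Phi_z=(A^{-1}+B^{-1})\int_{\mathbb R}g(y)\,dy$. ∎

In Section 6 we use a special case of a theorem of Mazzucchelli, Salo and Tzou, which extends the method of Boman and Quinto [7].

**Theorem 3.3** ([15, Theorem 1.3]). *Let $\rho(x,\sigma)$ be real analytic for $x\in\mathbb R^2$ and $\sigma$ near $0\in\mathbb R^2$. For $(\sigma,t)$ near $(0,t_0)$, suppose the curves $\{\rho(\cdot,\sigma)=t\}$ stay in a compact set and $\nabla_x\rho\ne0$ on them. Assume the Bolker condition: the map*
$$x\mapsto(\rho(x,0),\nabla_\sigma\rho(x,0))$$
*is an injective immersion. Let $V\in\mathcal E'(\mathbb R^2)$ have zero integrals over these curves, with a nowhere vanishing analytic weight. If $V$ vanishes on one side of $\{\rho(\cdot,0)=t_0\}$ near a point $x_0$ of that curve, then $V=0$ near $x_0$.*

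## 4. Analysis of $\mathcal F$ for non-parallel headings

In this section we prove Theorem 2.4 for $0<\varphi<\pi$. Take $v=e_1$ and $u=(u_1,u_2)=(\cos\varphi,\sin\varphi)$, and put $\epsilon=1/\lambda$. For the pair $(\lambda u,v)$, the function $e^{-k\rho}/(AB)$ is a constant multiple of
$$\Psi_\epsilon(x,k)=\frac1{aB}\exp\Big(-k\Big[\frac{a-1}{\epsilon}+B-1\Big]\Big),\qquad a=|u-\epsilon x|,\quad B=|x-e_1|.$$
The Taylor coefficients of $\Psi_\epsilon$ of order $d$ at $x=0$ are polynomials in $(\epsilon,k)$ over $\mathbb Q[u_1,u_2]$, of degree at most $d$ in $k$. So
$$M_d(\epsilon):P\mapsto P(\partial)\Psi_\epsilon(0,k)$$
maps homogeneous polynomials of degree $d$ in two variables to polynomials of degree at most $d$ in $k$. Both spaces have dimension $d+1$. Let $D_d(\epsilon)$ be the determinant in the monomial bases, which is a polynomial in $\epsilon$. Define
$$E(\varphi)=\{\lambda>0: D_d(1/\lambda)=0\text{ for some }d\}.$$

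**Proposition 4.1.** *$D_d(0)\neq0$ for every $d$.*

*Proof.* At $\epsilon=0$ we have $\Psi_0=e^ke^{ku\cdot x}e^{-kB}/B$. Write
$$P(\partial)\big[e^{ku\cdot x}e^{\pm kB}/B\big]_{x=0}=e^{\pm k}g_\pm(k).$$
The $g_\pm$ are polynomials, and $g_-=M_d(0)P$. We must show that $g_-=0$ implies $P=0$.

The function $\sinh(kB)/(kB)$ is the mean of $e^{k\eta\cdot(x-e_1)}$ over $\eta\in S^2$. Therefore
$$\frac{e^kg_+(k)-e^{-k}g_-(k)}{2k}=\frac{k^d}2\int_{-1}^1Q(c)e^{-kc}\,dc,$$
where $Q$ is the polynomial
$$Q(c)=\frac1{2\pi}\int_0^{2\pi}P\big(u_1+c,\ u_2+\sqrt{1-c^2}\cos\psi\big)\,d\psi .$$
Integrating by parts and comparing the coefficients of $e^{-k}$ gives $g_-(k)=\sum_jQ^{(j)}(1)k^{d-j}$. Thus $g_-=0$ implies $Q=0$.

Write $P=\sum_j a_j\xi_1^{d-j}\xi_2^j$. Since $u_2\ne0$, we may use $m=u_2/(u_1+c)$ as a variable in place of $c$. Because $|u|=1$,
$$\frac{1-c^2}{(u_1+c)^2}=m^2+2m\cot\varphi-1 .$$
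Hence $Q(c)=(u_1+c)^d\sum_ja_jL_j(m)$, with
$$L_j(m)=\sum_{l\le j/2}\binom j{2l}\binom{2l}l4^{-l}\,m^{j-2l}\,(m^2+2m\cot\varphi-1)^l .$$
Every term has degree $j$ and a positive leading coefficient, so $\deg L_j=j$. The $L_j$ are therefore independent, and $Q=0$ forces $P=0$. ∎

*Proof of Theorem 2.4 for $0<\varphi<\pi$.* By Proposition 4.1, $E(\varphi)$ is countable and its elements are algebraic over $\mathbb Q(\cos\varphi)$. By (3.1), the leading polynomial of $V$ lies in the kernel of $M_d(1/\lambda)$. This is impossible when $\lambda\notin E(\varphi)$. ∎

**Remark 4.2.** The proof is constructive. Once the moments of $V$ of degree less than $d$ are known, their contribution can be subtracted in Lemma 3.1. The moments of degree $d$ are then found by inverting $M_d(1/\lambda)$.

**Remark 4.3.** The same determinant can be formed for any limit pair $(T,R)\in(\mathbb R^3\setminus0)^2$. It is real analytic in $(T,R)$ and, by Proposition 4.1, not identically zero. So uniqueness also holds for almost every pair of climbing velocities.

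## 5. Analysis of $\mathcal F$ for parallel headings

Now let $u=v=e_1$ and $\lambda\neq1$. Every $P$ that is odd in $\xi_2$ satisfies (3.1), so we must compare the even and odd parts of $V$ at different orders in $r_n$.

### 5.1. A family of polynomials

Write $(z)_j=z(z+1)\cdots(z+j-1)$. For a homogeneous polynomial $P$, set
$$P^\sharp(z)=P(\partial)|x-e_1|^{-2z}\big|_{x=0}.$$

**Lemma 5.1.** *Let $P\ne0$ be homogeneous of degree $e$ and even in $\xi_2$. Then $P^\sharp$ is a nonzero polynomial of degree at most $e$, divisible by $(z)_{\lceil e/2\rceil}$. If $\xi_2$ divides $P$, then $\deg P^\sharp<e$.*

*Proof.* The part of degree $e$ of $(1-2x_1+|x|^2)^{-z}$ is
$$\sum_{j=\lceil e/2\rceil}^e\frac{(z)_j}{j!}\binom j{e-j}(2x_1)^{2j-e}(-|x|^2)^{e-j}.$$
The polynomials in $x$ that appear form a basis of the homogeneous polynomials of degree $e$ that are even in $x_2$. So $P(\partial)$ does not annihilate all of them, and the $(z)_j$ have distinct degrees. If $\xi_2$ divides $P$, the term $j=e$ is annihilated. ∎

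Put $c(\theta)=(1-\theta)\lambda+\theta$ and, for $e\geq-1$,
$$I_e(z)=\int_0^1(\theta(1-\theta))^{z-3/2}\,c(\theta)^{-2z-e}\,d\theta .$$
Let $\delta=(\lambda-1)/(\lambda+1)$ and $\kappa=(1+\lambda)/(2\lambda)$, so that $0<|\delta|<1$. The substitution $\theta/c=(1-Y)/2$ gives
$$\frac1c=\kappa(1-\delta Y),\qquad \theta(1-\theta)=\frac{c^2(1-Y^2)}{4\lambda},\qquad |d\theta|=\frac{c^2\,|dY|}{2\lambda}.$$
Hence $I_{m-1}/I_{-1}=\kappa^mJ_m$, where $J_m$ is the mean of $(1-\delta Y)^m$ for the weight $(1-Y^2)^{z-3/2}$ on $[-1,1]$. Explicitly,
$$J_m(z)=\sum_{j\le m/2}\binom m{2j}\delta^{2j}\frac{(1/2)_j}{(z)_j}=\frac{\Pi_m(z)}{(z)_{\lfloor m/2\rfloor}}. \tag{5.1}$$
Here $\Pi_m$ is monic of degree $\lfloor m/2\rfloor$, with coefficients in $\mathbb Q[\delta]$.

At each zero of the denominator, the nonzero residues of the terms of the sum have the same sign. So the fraction in (5.1) is reduced. In particular $J_0,\dots,J_m$ are finite at the roots of $\Pi_m$.

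Integrating the derivative of $(1-Y^2)^{z-1/2}(1-\delta Y)^m$ over $[-1,1]$ gives
$$(2z+m-1)J_{m+1}=(2z+2m-1)J_m-m(1-\delta^2)J_{m-1}. \tag{5.2}$$

**Lemma 5.2.** *Let $m>l\ge2$ and $(\alpha,\beta)\ne(0,0)$, and define the polynomial*
$$\Lambda=(z)_{\lfloor(l+1)/2\rfloor}\,(\alpha J_{l+1}+\beta J_l).$$
*Suppose $\Pi_m$ divides $q\Lambda$ for some polynomial $q\ne0$ with $\deg q<\lfloor l/2\rfloor$.*

(a) *If $m=l+1$, then $\beta=0$.*

(b) *If $m\ge l+2$, then $\delta$ lies in a finite set $S_{l,m}$ of algebraic numbers that depends only on $l$ and $m$.*

*Proof.* (a) If $J_l$ vanished at a root of $\Pi_{l+1}$, then (5.2) would give $J_{l-1}=\dots=J_0=0$ there. But $J_0=1$. So if $\beta\ne0$, then $\Lambda$ and $\Pi_{l+1}$ are coprime and $\Pi_{l+1}$ divides $q$. The degrees rule this out.

(b) Let $S_{l,m}$ be the set of $\delta\in\mathbb C$ for which such complex $q$ and $(\alpha,\beta)$ exist. The remainder of $q\Lambda$ on division by $\Pi_m$ is bilinear in $q$ and $(\alpha,\beta)$, with coefficients in $\mathbb Q[\delta]$. By projective elimination, $S_{l,m}$ is an algebraic set defined over $\mathbb Q$. It is therefore enough to show that it omits all small $\delta>0$.

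As $\delta\to0$, the roots of $\Pi_m$ are simple and satisfy $z_j\to-j$ for $0\le j<\lfloor m/2\rfloor$. Fix $j$, and put $k=2j+2$ and $\tau=\delta^k(1/2)_{j+1}/(z_j)_{j+1}$. For $i\le m$, (5.1) gives
$$J_i(z_j)=1+O(\delta^2)+\tau\Big(\binom ik+O(\delta^2)\Big).$$
Taking $i=m$ shows that $\tau\to-1/\binom mk$. Hence $J_i(z_j)\to1-\binom ik/\binom mk$. In particular $J_l(z_j)$ has a nonzero limit, and
$$1-\frac{J_{l+1}(z_j)}{J_l(z_j)}\ \longrightarrow\ \binom l{k-1}\Big/\sum_{i=l}^{m-1}\binom i{k-1}.$$

For $k>l+1$ this limit is $0$. For $k\le l+1$ it is positive and strictly decreasing in $k$, because $\binom i{k-1}/\binom l{k-1}$ strictly increases with $k$ when $i>l$. So for small $\delta$, the quotient $J_{l+1}/J_l$ takes any one value at no more than
$$\max\big(1,\ \lfloor m/2\rfloor-\lfloor(l+1)/2\rfloor\big)\le\lfloor m/2\rfloor-\lfloor l/2\rfloor$$
of the roots. At least $\lfloor l/2\rfloor$ roots of $\Pi_m$ are then not roots of $\Lambda$. They must be roots of $q$, which is impossible. ∎

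We define
$$E(0)=\{1\}\cup\Big\{\lambda>0:\ \frac{\lambda-1}{\lambda+1}\in S_{l,m}\text{ for some }l\ge2,\ m\ge l+2\Big\}.$$

### 5.2. Proof of Theorem 2.4 for $\varphi=0$

Take any line parallel to $u$ as the $x_1$-axis. Split $V=V_{\rm ev}+V_{\rm odd}$ by parity in $x_2$. When they are nonzero, let these parts have leading polynomials $P$ of degree $e$ and $Q$ of degree $d\ge1$. Then $P$ and $\xi_2Q$ are even in $\xi_2$.

Let $y_n\in\mathbb R^2$ be the pair formed by the second coordinates of $T_n$ and $R_n$, so that $|y_n|=o(r_n)$. Fix $z>1/2$ and put $\phi_n=\Phi_z(\cdot\,;T_n/r_n,R_n/r_n)$. By Lemma 3.2 and homogeneity,
$$\langle V_{\rm ev},\phi_n(\cdot/r_n)\rangle+\langle V_{\rm odd},\phi_n(\cdot/r_n)\rangle=0. \tag{5.3}$$

*The even part.* The function $\Phi_z$ is smooth in $(x,T,R)$ near $(0,\lambda e_1,e_1)$. If $V_{\rm ev}\ne0$, Lemma 3.1 gives
$$\langle V_{\rm ev},\phi_n(\cdot/r_n)\rangle=r_n^{-e}\big(G(z)+o(1)\big),\qquad G=P^\sharp I_e\not\equiv0. \tag{5.4}$$

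*The odd part.* Changing the sign of $x_2$ has the same effect on $\phi_n$ as changing the sign of $y_n$. So the second term of (5.3) vanishes when $y_n=0$. Suppose instead that $y_n\ne0$ and $y_n/|y_n|\to(a,b)$ along a subsequence. Then the odd part of $\phi_n$, multiplied by $r_n/|y_n|$, converges in $C^\infty$ near $0$ to
$$-\int_0^1(\theta(1-\theta))^{z-3/2}\big((1-\theta)a+\theta b\big)\,\partial_{x_2}|x-c(\theta)e_1|^{-2z}\,d\theta .$$
Since $\lambda\neq1$, we can write $(1-\theta)a+\theta b=\alpha+\beta c(\theta)$. Here $(\alpha,\beta)\ne(0,0)$, and $\beta=0$ exactly when $a=b$. If $V_{\rm odd}\ne0$, Lemma 3.1 gives
$$\langle V_{\rm odd},\phi_n(\cdot/r_n)\rangle=-|y_n|\,r_n^{-d-1}\big(H(z)+o(1)\big),\qquad H=(\xi_2Q)^\sharp\,(\alpha I_{d+1}+\beta I_d). \tag{5.5}$$
The functions $J_{d+1}$ and $J_{d+2}$ are distinct and both tend to $1$ at infinity. So they are independent, and $H\not\equiv0$.

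*An alternative.* We claim that one of the following holds:

(i) $V_{\rm ev}=0$, and $y_n=0$ for all large $n$;

(ii) $V_{\rm ev}\ne0$, and a subsequence of $y_n$ converges to $(b_0,b_0)$ with $b_0\ne0$.

If $V_{\rm ev}=0$, then (5.3) and (5.5) exclude any subsequence with $y_n\ne0$. This is (i).

If $V_{\rm ev}\ne0$, then (5.3) and (5.4) show that $V_{\rm odd}\ne0$ and that $y_n\ne0$ for large $n$. Pass to a subsequence on which (5.5) holds. Choosing $z$ with $G(z)H(z)\neq0$, we find that
$$|y_n|\,r_n^{e-d-1}\to C\in(0,\infty). \tag{5.6}$$
It follows that $G=CH$ for all $z>1/2$. Since $|y_n|=o(r_n)$, it also follows that $e\ge d+1$.

Put $m=e+1$ and $l=d+1$. By Lemma 5.1, $P^\sharp$ is divisible by $(z)_{\lfloor m/2\rfloor}$, and
$$(\xi_2Q)^\sharp=(z)_{\lfloor(l+1)/2\rfloor}\,q,\qquad q\ne0,\quad \deg q<\lfloor l/2\rfloor .$$
Dividing $G=CH$ by $I_{-1}$ shows that $\Pi_m$ divides $q\Lambda$, where $\Lambda$ is formed with the coefficients $(\kappa\alpha,\beta)$. As $\lambda\notin E(0)$, Lemma 5.2 gives $e=d+1$ and $\beta=0$. With (5.6), this is (ii).

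*Conclusion.* In case (i) we are done. In case (ii), move the axis to the line $x_2=b_0$ and keep only the convergent subsequence. Now $y_n\to0$, so (ii) fails. Hence (i) holds, and $V$ is odd about the new axis. Finally, apply the alternative to the whole sequence with this axis. Since $V_{\rm ev}=0$, we get $y_n=0$ for all large $n$. ∎

### 5.3. Proof of Theorem 2.3

The heights are positive, so $\langle V,e^{i\omega\rho}/(AB)\rangle$ is real analytic in $s\in\mathbb R$ along (2.3). Therefore, for any tracks,
$$\mathcal FV=0\text{ on }I\times\mathbb R\quad\Longrightarrow\quad(\gamma_T(s),\gamma_R(s))\in Z(V)\text{ for all }s\in\mathbb R. \tag{5.7}$$
For unbounded tracks, (2.4) holds with $r_n=s=n$. Part 1 now follows from Theorem 2.4.

For part 2, the sequence $y_n$ of Section 5.2 is constant, with unequal entries. If $V\ne0$, that section shows that both parts of $V$ are nonzero, and (5.6) forces $e=d+1$. So only Lemma 5.2(a) is needed, and it holds for every $\lambda\ne1$. It gives $\beta=0$, a contradiction.

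For part 3, take the common track as the $x_1$-axis. Odd distributions lie in the kernel, so we must exclude an even $V\ne0$. For equal headings this follows from (5.3) and (5.4).

For opposite headings, apply (3.1) to the pair $(-\lambda e_1,e_1)$. Near $x=0$,
$$\frac{(\rho-1-\lambda)^j}{AB}=c_j\,x_2^{2j}\Big(1-\nu x_1-\frac{x_1^2}\lambda\Big)^{-j-1}+O(x_2^{2j+2}),$$
with $c_j>0$ and $\nu=1-1/\lambda\ne0$. In the expansion of the factor in $x_1$, the coefficient of $x_1^i$ is a sum of terms with the sign of $\nu^i$, so it is nonzero. Let the leading polynomial $P$ have degree $e$. The Taylor parts of degree $e$ of these functions, for $0\le j\le e/2$, form a triangular basis of the homogeneous polynomials of degree $e$ that are even in $x_2$. Since $P$ is even in $\xi_2$, (3.1) gives $P=0$, a contradiction. ∎

## 6. Analysis of $\mathcal F$ for closed tracks

In parts 2 and 3 of Theorem 2.2, we will see that $Z(V)$ contains all the pairs
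$$\big((\Gamma_T(\sigma_1),h_T),\,(\Gamma_R(\sigma_2),h_R)\big),\qquad\sigma\in\mathbb R^2. \tag{6.1}$$
This larger family satisfies the Bolker condition on the whole plane at certain special positions, and one such position is enough.

### 6.1. Independent motion along two tracks

**Lemma 6.1.** *Suppose the tangent line to $\Gamma_T$ at $\Gamma_T(0)$ passes through $\Gamma_R(0)$ and is transversal to $\Gamma_R$ there. If the pairs (6.1) lie in $Z(V)$ for all $\sigma$ near $0$, then $V=0$.*

*Proof.* Choose coordinates with $\Gamma_T(0)=0$, $\dot\Gamma_T(0)=e_1$, $\Gamma_R(0)=(\ell,0)$ and $\dot\Gamma_R(0)=(w_1,w_2)$, where $w_2\ne0$. At $\sigma=0$,
$$\rho_1:=\partial_{\sigma_1}\rho=-\frac{x_1}A,\qquad \rho_2:=\partial_{\sigma_2}\rho=-\frac{(x_1-\ell)w_1+x_2w_2}{B}.$$
From $(\rho-A)^2=B^2=A^2-2\ell x_1+\ell^2+h_R^2-h_T^2$ we get
$$2A(\rho+\ell\rho_1)=\rho^2-\ell^2-h_R^2+h_T^2 .$$
Since $|\rho_1|<1$ and $\rho>|\ell|$, this expresses $A$ smoothly in terms of $(\rho,\rho_1)$. Then $x_1=-A\rho_1$ and $B=\rho-A$, and $x_2$ is found from $\rho_2$. So the map $x\mapsto(\rho,\rho_1,\rho_2)$ has a smooth left inverse, and is an injective immersion of $\mathbb R^2$.

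Suppose $V\ne0$, and let $t_0$ be the maximum of $\rho(\cdot,0)$ on $\operatorname{supp}V$. This function is proper and strictly convex, so it has a single critical point $x_*$. If $t_0>\rho(x_*,0)$, Theorem 3.3 shows that $V$ vanishes near a point of its support where the maximum is attained. This is a contradiction.

Otherwise $\operatorname{supp}V=\{x_*\}$. The highest power of $\omega$ in $\langle V,e^{i\omega\rho}/(AB)\rangle=0$ shows that the top order symbol of $V$ vanishes at $\nabla_x\rho(x_*,\sigma)$ for all small $\sigma$. Since $\nabla_x\rho(x_*,0)=0$, the immersion property makes $\partial_x\partial_\sigma\rho(x_*,0)$ invertible. So the symbol vanishes on an open set, again a contradiction. ∎

**Proposition 6.2.** *If at least one track is closed and all the pairs (6.1) lie in $Z(V)$, then $V=0$.*

*Proof.* Suppose first that one track, say $\Gamma_T$, is closed, and that a point $\Gamma_R(\sigma_2)$ lies outside its convex hull. The hull has nonempty interior, so two distinct supporting lines pass through this point. Both are tangent to $\Gamma_T$, and at least one is transversal to $\dot\Gamma_R(\sigma_2)$. Lemma 6.1 applies.

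In the remaining case both tracks are closed and have the same convex hull. The extreme points of the hull lie on both tracks. There are infinitely many of them, since the hull of a regular closed curve is not a polygon.

Place both antennas above such a point $y$. Then $A$ and $B$ are functions of $|x-y|^2$, and $\rho$ has positive derivative in that variable. Hence the polynomials
$$Q_j(y)=\langle V,|x-y|^{2j}\rangle$$
vanish at these points. By analyticity they vanish on all of $\Gamma_T$, which contains a Jordan curve.

We finish with the argument of Lin and Pinkus (see [1]). We have $Q_0=0$ and $\Delta Q_j=4j^2Q_{j-1}$. By induction and the maximum principle, every $Q_j$ is zero. Thus $V*e^{-|x|^2}=0$, and $V=0$. ∎

### 6.2. Proof of Theorem 2.2

Let $\mathcal FV=0$ on $I\times\mathbb R$. By (5.7), the whole trajectory lies in $Z(V)$.

*Part 1.* If $V\ne0$, Theorem 2.4 gives a line $L$ about which $V$ is odd, and which contains $\Gamma_T(\lambda n)$ and $\Gamma_R(n)$ for all large $n$. By (2.2), each track eventually lies in $L$. By analyticity, both tracks equal $L$. Conversely, when both tracks equal $L$, every distribution that is odd about $L$ lies in the kernel.

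*Part 2.* By symmetry, let $\Gamma_T$ be closed, of length $L_T$, and fix $\sigma_1$. At the times $s=(\sigma_1+jL_T)/\lambda$ the transmitter is at the fixed point $T=(\Gamma_T(\sigma_1),h_T)$, while the receiver tends to infinity.

Parametrize the receiver by $w$ as in (2.2). Then $1/|R|$ and $R/|R|$ extend analytically to $w=0$. So do
$$\frac B{|R|}=\Big|\frac R{|R|}-\frac x{|R|}\Big|\qquad\text{and}\qquad B-|R|=\frac{|x|^2/|R|-2x\cdot R/|R|}{1+B/|R|},$$
jointly with $x$ near $\operatorname{supp}V$. For each $\omega$, the function
$$w\mapsto|R|\,e^{-i\omega|R|}\,\langle V,e^{i\omega\rho}/(AB)\rangle$$
is therefore analytic at $0$. Its zeros accumulate at $0$, so it vanishes identically. Hence the pairs (6.1) lie in $Z(V)$ for large $\sigma_2$, and by analyticity for all $\sigma_2$. As $\sigma_1$ was arbitrary, Proposition 6.2 gives $V=0$.

*Part 3.* The line $s\mapsto(\lambda s,s)$ is dense in the torus $\mathbb R/L_T\mathbb Z\times\mathbb R/L_R\mathbb Z$. Since $Z(V)$ is closed, it contains all the pairs (6.1). Proposition 6.2 gives $V=0$. ∎

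## Appendix A. An exceptional ratio without symmetry

Use the complex coordinate $w=x_1+ix_2$. Let $T_0,R_0$ be the roots of $w^2-2\mu w+1$, where $\mu=3\sqrt2+i$ and $|T_0|>|R_0|$. They determine a ratio $\lambda=|T_0|/|R_0|\approx74$ and an angle $\varphi\approx27^\circ$. We show that $\lambda\in E(\varphi)$.

Define $\zeta$ near $0$ by $\zeta(0)=0$ and $\zeta'=(1-2\mu w+w^2)^{-1/2}$. For the pair $(T_0,R_0)$,
$$\frac1{AB}=|\zeta'|^2,\qquad \rho=|T_0-R_0|\cosh(\operatorname{Re}\zeta+\text{const}).$$
So the 3-jet of any $f(\rho)/(AB)$ at $0$ is a combination of the 3-jets of $|e^{k\zeta}\zeta'|^2$, $k\in\mathbb R$.

Write $e^{k\zeta}\zeta'=\sum_j q_j(k)w^j/j!$. The function $F=e^{k\zeta}$ satisfies $(1-2\mu w+w^2)F''+(w-\mu)F'=k^2F$. This gives
$$q_0=1,\qquad q_1=k+\mu,\qquad q_{j+1}=(2j+1)\mu q_j+(k^2-j^2)q_{j-1}.$$
The cubic part of $|e^{k\zeta}\zeta'|^2$ is $\frac13\operatorname{Re}(q_3w^3)+\operatorname{Re}(q_2\bar q_1w^2\bar w)$, where
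$$q_3=k^3+(18\sqrt2+6i)k^2+(251+90\sqrt2\,i)k+648\sqrt2+786i,$$
$$q_2\bar q_1=k^3+(12\sqrt2+2i)k^2+(107+18\sqrt2\,i)k+168\sqrt2+58i .$$
These satisfy
$$\sqrt2\,\operatorname{Re}(q_3-q_2\bar q_1)=\operatorname{Im}(q_3+3q_2\bar q_1)\qquad\text{for all real }k.$$
The cubic parts therefore lie in a proper subspace, and some nonzero cubic $P$ satisfies (3.1) for this pair. Hence $D_3(1/\lambda)=0$.

By homogeneity, $P(\partial)\delta_0$ is invisible from $(sT_0,sR_0)$ for every $s>0$. So for antennas at height zero, uniqueness does fail at this ratio.
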